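# Sharp bounds on the low-frequency vibrations of hydrogenated amorphous silicon with inner voids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many low-frequency modes voids of any size and shape can add to a stable harmonic model of hydrogenated amorphous silicon (*a*-Si:H). A sample of side $L$ with $h$ hydrogens on its void surfaces has at most $C(L^3\omega^3+h\omega^{4/9})$ modes below frequency $\omega$. Every mode well below the acoustic gap is localized on $O(h^{3/2})$ atoms near the voids. Voids containing a pendulum attain both bounds, so the lowest possible void frequency scales as $h^{-9/4}$. For separated voids whose sizes have tail exponent $\alpha$, the specific heat is $O(T^3+T^{4\alpha/9})$, and this is optimal for $\alpha>2$. Such voids can therefore give a linear specific heat, but only if $\alpha\le 9/4$. Without separation, $\alpha>7/3$ excludes a linear term.

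## I. Introduction

Amorphous silicon usually contains nanometer-sized voids, and its low-temperature anomalies depend strongly on how it is grown. Hot-wire *a*-Si:H has almost no low-energy excitations [1]. In evaporated films, both the linear and the excess cubic term of the specific heat have been attributed to nanovoids [2,3].

Nakhmanson and Drabold [4] cut two voids from a 216-atom model and capped them with 12 and 36 hydrogens. They found localized modes at 32 and 21.8 cm$^{-1}$, inside the finite-size gap of the void-free cell, and suggested that tunneling states might be surface vibrations of larger voids. Their later study of 4096-atom models [5] found no simple relation between void size and mode frequency. It predicted that a distribution of sizes would alter the low-frequency tail of the spectrum. Such modes are expected to become resonances in an infinite sample [6].

Later work on quasilocalized modes and their $\omega^4$ law [7] concerns a different mechanism, proximity to a mechanical instability. For scalar waves, "rooms and passages" are a classical source of low eigenvalues [8], and counting bounds are known for Hölder domains [9] and percolation clusters [10]. We know of no earlier counting bound for elastic vibrations with voids of arbitrary shape.

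Here we prove such bounds. They give the relation between size and frequency as a sharp inequality, and they show which size distributions can change the Debye law. All results are analytical. Section II defines the model and prepares the estimates. Section III treats the number of modes, their localization, the extremal void and the specific heat. Section IV returns to the proposal of Ref. [4].

## II. Model construction and calculations

### A. The model

We start from a *host*, an infinite four-coordinated network of Si atoms at points $x_i$. We divide space into unit cubes called *cells*. The unit is chosen so that every bond is shorter than 1 and every cell contains an atom. We assume, for some constant $\kappa$, that a cell contains at most $\kappa$ atoms, and that atoms at distance $d$ are joined by a path of at most $\kappa(1+d)$ bonds. Any connected periodic continuous random network qualifies.

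Next we remove Si atoms from a cube $\Lambda$ of side $L\ge1$, so that the remaining (*present*) atoms stay connected. Each cut bond is capped by a hydrogen. The number $h\geq1$ of these hydrogens measures the surface area of the voids. Atoms outside $\Lambda$ are held fixed.

The structure may relax to positions $y_s$. We require that each Si atom $i$ and its four neighbors stay within distance $\kappa$ of $x_i$, and that the neighbors span a volume of at least $1/\kappa$. Distances and cells always refer to host positions. The masses $M_s$ lie between $1/\kappa$ and $\kappa$.

Finally we specify the force constants $\Phi$. A *rigid motion* is a map $R(x)=a+\theta\times x$. For a displacement $u$ and a Si–Si bond $b$, let
$$\varepsilon_b^2=\min_R\sum_s|u_s-R(y_s)|^2,$$
where $s$ runs over the two atoms of $b$ and their neighbors. We assume
$$\kappa^{-1}\sum_b\varepsilon_b^2\le u\cdot\Phi u\le\kappa\sum_b\varepsilon_b^2 .\tag{1}$$
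This holds for an unstressed valence force field with stretching, bending and torsion terms and near-tetrahedral geometry. Indeed, those terms fix each ethane-like unit up to a rigid motion, and compactness gives uniform constants. Assumption (1) excludes free rotors and nearly unstable networks.

Let $\mathcal N(\omega)$ count the modes of frequency at most $\omega$. In a normalized mode, atom $s$ has weight $M_s|u_s|^2$, and the inverse participation ratio $I$ is the sum of the squared weights. With $\hbar=k_B=1$, the specific heat per volume is
$$c_V(T)=L^{-3}\sum_{\rm modes}f(\omega/T),\qquad f(x)=\frac{(x/2)^2}{\sinh^2(x/2)} .$$
The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\kappa$. For a cube $Q$, $nQ$ is the concentric cube $n$ times as wide.

### B. Frame fields

Put $\|R\|_i^2=|R(x_i)|^2+|\theta|^2$. A *frame field* $F$ assigns a rigid motion $F_i$, with rotation vector $\theta_i$, to each present Si atom. A *host field* does so for all host atoms, including removed ones. For an oriented bond $b=ij$ write
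$$|\nabla_bF|=\|F_i-F_j\|_i,\qquad \mathcal E(F)=\sum_b|\nabla_bF|^2,\qquad \|F\|^2=\sum_i\|F_i\|_i^2 .$$
The energy of the bonds in a set $Y$ is denoted $\mathcal E(F;Y)$.

Given $u$, let $F_i$ be its least-squares rigid fit on atom $i$ and its neighbors $s$. Then $|\nabla_bF|\lesssim\varepsilon_b$ and $|u_s-F_i(y_s)|\le\varepsilon_b$ for each Si–Si bond $b$ at $i$. Hence
$$\mathcal E(F)\lesssim u\cdot\Phi u,\qquad \sum_sM_s|u_s|^2\lesssim\|F\|^2+u\cdot\Phi u .$$
By the min–max principle, if $k$ linear constraints on $F$ enforce
$$\|F\|^2\lesssim\omega^{-2}\mathcal E(F),\tag{2}$$
then $\mathcal N(c\omega)\le k$. Our upper bounds are insensitive to $c$ and trivial for $\omega\gtrsim1$, so we take $\omega$ small. We use four elementary facts.

*Paths.* If a path $\gamma$ of $\ell$ bonds joins $i$ to $j$, the Cauchy–Schwarz inequality and $\|R\|_i\lesssim(1+|x_i-x_j|)\|R\|_j$ give
$$|\theta_i-\theta_j|^2\lesssim\ell\,\mathcal E(F;\gamma),\qquad \|F_i-F_j\|_i^2\lesssim\ell^3\mathcal E(F;\gamma).\tag{3}$$
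The factor $\ell^3$ is the familiar bending compliance of a chain [11].

*Trees.* A tree of degree at most four with at least $m$ marked atoms splits into disjoint subtrees with between $m$ and $5m$ marked atoms each. To see this, repeatedly cut off a minimal rooted branch with at least $m$ marks, and attach the remainder to an adjacent piece. To *pin* an atom is to impose the six constraints $F_i=0$.

*Rigid motions.* If a set $Y$ of atoms meets a fixed fraction of the cells of a cube $Q$, then
$$\sum_{{\rm host}\ i\in Q}\|R\|_i^p\lesssim\sum_{i\in Y}\|R\|_i^p\qquad(p=2,6).\tag{4}$$
This holds because $\|R\|_i^p$ is comparable to the integral of $|R|^p$ over the cell of $i$, and $R$ is affine.

*Gluing.* Take a grid of cubes $q$ of large integer side $\rho$, and a partition of unity $\chi_q$ supported in $2q$ with $|\nabla\chi_q|\lesssim1/\rho$. Given host fields $S^q$ on $3q$, put $\tilde F_i=\sum_q\chi_q(x_i)S^q_i$. The product rule gives
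$$\sum_{b\ {\rm starting\ in}\ q}|\nabla_b\tilde F|^2\lesssim\sum_{q'\sim q}\Big[\mathcal E(S^{q'};3q')+\rho^{-2}\sum_{i\in q}\|S^{q'}_i-S^q_i\|_i^2\Big],\tag{5}$$
where $q'\sim q$ means that the cubes touch or coincide.

### C. Geometry of the voids

Fix a large constant $r$, and call a cell *damaged* if it lies within distance $r$ of a cut bond. The host atoms within distance 4 of an undamaged cell are joined by short uncut paths. They are therefore all present or all removed, and we call the cell *solid* or *empty* accordingly. Solid and empty cells never touch.

A *wall* $W$ is a connected component of the union of the closed damaged cells. If it contains $h_W$ cut bonds, it has $\lesssim h_W$ cells and at least $h_W/4$ hydrogen-bearing atoms.

**Lemma 1.**

(a) Each wall has a connected subnetwork $G_W$ of $\lesssim h_W$ atoms, within a bounded distance of $W$, that contains every present atom in $W$ or in a cell touching $W$.

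(b) Let the hull $\hat W$ be $W$ together with the components of $\mathbb R^3\setminus W$ that contain no present atom. Then $|\hat W|\lesssim h_W^{3/2}$, and the hulls partition the non-solid cells.

(c) Let a segment of length $d$ start at a present atom $i$. Suppose it ends at a present atom $j$, or at its first point on a wall $W'$. Then $i$ is joined to $j$, or to $G_{W'}$, by a path of $\lesssim1+d+\sum h_W$ bonds. The sum runs over the walls that the segment meets, with $W'$ excluded.

*Proof.* Let $O$ be a component of $\mathbb R^3\setminus W$. Since $W$ is closed and connected, $\partial O$ is connected, by the unicoherence of $\mathbb R^3$ [12]. The cells of $O$ touching $W$ thus form a connected layer of undamaged cells, all of one type. If $O$ contains a present atom, a network path from that atom to $W$ crosses the layer, so the layer is solid.

For (a), take a network path between two of the atoms in question. Replace each excursion into a component $O$ by a walk along its solid layer. The new path stays within a bounded distance of $W$.

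For (b), move from an empty cell along a grid line until a wall $W$ is met. The component $O$ containing the cell has an empty layer. It therefore contains no present atom, and hence no other wall. It is bounded and consists of empty cells. The volume bound is the isoperimetric inequality.

For (c), follow the segment through solid cells. On meeting a wall $W$, use $G_W$ to reach the last point of the segment in $W$. The rest of the segment lies in a component containing $j$ or $W'$. The layer of that component is solid, so the walk can continue. ∎

Choose one atom per cell, and interpolate their $F_i$ and $\theta_i$ with a Lipschitz partition of unity extending over touching cells. This defines vector fields $U$ and $\Theta$ on the solid cells. We set both to zero elsewhere. They jump only on the set $J$ of faces between solid and damaged cells.

Let $\eta_z^2$ be the energy within a fixed distance of a solid cell $z$, and let $e(U)$ be the symmetrized gradient. On $z$, for any atom $i$ in $z$,
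$$|U-F_i|+|\Theta-\theta_i|+|e(U)|+|\nabla\Theta|\lesssim\eta_z,\qquad|\nabla U|\lesssim|\Theta|+\eta_z.\tag{6}$$

### D. Three estimates

We use two published theorems.

* **Korn inequality with jumps** (Cagnetti, Chambolle and Scardia [13], combined with the Korn–Sobolev inequality). If $U$ is piecewise Lipschitz on a cube $Q$ and its jump set has area $n$, there are a set $Z$ with $|Z|\lesssim n^{3/2}$ and a rigid motion $R$ such that $\|U-R\|_{L^6(Q\setminus Z)}\lesssim\|e(U)\|_{L^2(Q)}$. The constants do not depend on the size of $Q$.
* **Cwikel–Lieb–Rozenblum (CLR) bound** [14]. For $w\ge0$ on $\mathbb R^3$, the operator $w^{1/2}(-\Delta)^{-1}w^{1/2}$ has $\lesssim\omega^3\int w^{3/2}$ eigenvalues above $\omega^{-2}$.

**Lemma 2.** Let $Q$ be a cube of cells containing a present atom, and let $n=\sum h_W$ over the walls meeting $Q$. For each $F$ there are a rigid motion $R$ and $\lesssim n^{3/2}$ *exceptional* cells, including all non-solid cells of $Q$, such that
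$$\Big(\sum_{i\in Q\ \text{not exceptional}}\|F_i-R\|_i^6\Big)^{1/3}\lesssim\mathcal E(F;Q^+).\tag{7}$$
Here $Q^+$ is $Q$ enlarged by a fixed distance.

*Proof.* The cube contains a present atom, so it meets the wall of every hull that it meets. By Lemma 1(b), it has $\lesssim n^{3/2}$ non-solid cells. Apply the Korn inequality to $U$, and also declare exceptional each cell with more than half its volume in $Z$. In any other cell $z$, (6) gives $\|F_i-R\|_i^6\lesssim\int_{z\setminus Z}|U-R|^6+\eta_z^6$. Summing proves (7). ∎

**Lemma 3.** Let $0\le w_b\lesssim\omega^{-2}$ be weights on the host bonds. Consider finitely supported host fields with $\nabla_b\tilde F=0$ wherever $w_b=0$. Then $\lesssim\omega^3\sum_b w_b^{3/2}$ constraints enforce
$$\|\tilde F\|^2\lesssim\omega^{-2}\sum_b|\nabla_b\tilde F|^2/w_b .$$

*Proof.* Interpolate $\tilde F$ by $U$ on all of $\mathbb R^3$. On each cell, let $w$ be the sum of the nearby weights. By (6), $e(U)=w^{1/2}g$ with $\|g\|_2^2\lesssim\sum|\nabla_b\tilde F|^2/w_b$. In Fourier space $|p|^2|\hat U|^2\le2|\widehat{e(U)}|^2$, so
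$$\|U\|_2^2\le2\langle g,w^{1/2}(-\Delta)^{-1}w^{1/2}g\rangle .$$
Make each component of $g$ orthogonal to the eigenfunctions counted by the CLR bound. Finally, use $\|\tilde F\|^2\lesssim\|U\|_2^2+\mathcal E(\tilde F)$. ∎

For a set $V$ of removed atoms with $h_V$ cut bonds, put $\rho_V=\lceil K\sqrt{h_V}\,\rceil$, where $K$ is a large fixed constant. Let $\Omega_V$ be the $40\rho_V$-neighborhood of $V$.

**Lemma 4.** Suppose $\Omega_V$ contains no other removed atom. Then there is a host field $\tilde F$ on $\Omega_V$, linear in $F$, that equals $F$ beyond distance $10\rho_V$ from $V$ and satisfies $\mathcal E(\tilde F;\Omega_V)\lesssim\mathcal E(F;\Omega_V)$.

*Proof.* Use a grid of side $\rho=\rho_V$, and consider the cubes $q$ within $20\rho$ of $V$. For large $K$, Lemma 1(b) shows that each contains present atoms. Lemma 2 on $3q$ gives a rigid motion $R_q$ with at most $\rho^3/4$ exceptional cells. By (7) and Hölder's inequality, the sum of $\|F_i-R_q\|_i^2$ over the other cells is at most $C\rho^2$ times the local energy.

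For $q'\sim q$, at least half the cells of $q$ are exceptional for neither cube. By (4), $\sum_{i\in q}\|R_q-R_{q'}\|_i^2$ obeys the same bound.

Put $S^q=F$ if $3q$ meets no hull, in which case it has no exceptional cells. Otherwise put $S^q=R_q$. By (5), the glued field has the required values and energy. To obtain linearity, replace it by the unique host field of least energy that equals $F$ beyond distance $10\rho$. ∎

## III. Discussion of results

### A. Number of low-frequency modes

For the void-free reference sample, Lemma 3 with unit weights near $\Lambda$ gives $\mathcal N(\omega)\lesssim L^3\omega^3$. There is thus an acoustic gap of order $1/L$. Our main result bounds what voids can add.

**Theorem 1.** For voids of any shape and arrangement, and all $\omega>0$,
$$\mathcal N(\omega)\lesssim L^3\omega^3+h\,\omega^{4/9}.\tag{8}$$
In particular, since $\mathcal N$ is an integer, the lowest frequency is $\gtrsim\min(L^{-1},h^{-9/4})$.

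*Proof.* Put $m=\lceil\omega^{-4/9}\rceil$. We prove the following statement.

> $(*)$ For frame fields supported in a bounded set $D$, $\lesssim\omega^3|D_m|+h/m$ constraints enforce (2). Here $D_m$ is the $10m$-neighborhood of $D$.

This implies (8). Taking for $D$ a fixed neighborhood of $\Lambda$ gives $|D_m|\lesssim L^3+m^3$, and $\omega^3m^3\lesssim1/m\le h/m$.

Use a grid of cubes $P$ of side $m$, and let $n_P=\sum h_W$ over the walls meeting $7P$. Call $P$ *light* if $n_P\le m$ and *heavy* otherwise. A wall is connected, so it meets $\lesssim1+h_W/m$ of the cubes $7P$. Therefore
$$\sum_P\min(n_P,m)\lesssim h,\tag{9}$$
and there are $\lesssim h/m$ heavy cubes.

Put $\lambda_P=m^2+\min(n_P,m)^{9/2}$. After imposing $\lesssim h/m$ constraints, we shall find rigid motions $R_P$, linear in $F$, and numbers $E_P$ with
$$\sum_{i\in3P}\|F_i-R_P\|_i^2\lesssim\lambda_PE_P,\qquad\sum_PE_P\lesssim\mathcal E(F).\tag{10}$$

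*Step 1: light cubes.* Let $E_P$ be the energy within distance $Cm$ of $P$. If $3P$ has no present atom, put $R_P=0$. Otherwise apply Lemma 2 to $5P$. By Hölder's inequality, the non-exceptional atoms contribute $\lesssim m^2E_P$ to (10).

An exceptional atom $i\in3P$ has a non-exceptional atom $j\in5P$ within distance $C\sqrt{n_P}$. By Lemma 1(c), they are joined by a path of $\lesssim n_P$ bonds. Then (3) and (7) give $\|F_i-R\|_i^2\lesssim n_P^3E_P$. There are $\lesssim n_P^{3/2}$ such atoms, so (10) holds with $R$. It therefore holds with the least-squares fit $R_P$ of $F$ on $3P$, which is linear in $F$.

*Step 2: surfaces in heavy cubes.* Mark all atoms of all the $G_W$. There are $\lesssim h$ of them. We claim that, for heavy $P$, every present atom $i\in7P$ has at least $m/4$ marked atoms within $C_0m$ bonds, for a constant $C_0$.

List the walls meeting $7P$ in order of the distance from $x_i$ to $W\cap7P$. Stop at the first index $k$ with $h_{W_1}+\dots+h_{W_k}>m$. The segment from $x_i$ to the nearest point of $W_j\cap7P$ meets only earlier walls before it ends. By Lemma 1(c), each of $G_{W_1},\dots,G_{W_k}$ is within $Cm$ bonds of $i$.

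If $h_{W_k}\le m$, all their hydrogen-bearing atoms are within $Cm$ bonds, and there are at least $m/4$ of these. Otherwise the connected network $G_{W_k}$ alone supplies $m/4$ atoms within $m$ further bonds. This proves the claim.

Among the present atoms of the heavy cubes $7P$, choose a maximal set of centers more than $2C_0m$ bonds apart. Assign every atom within $2C_0m$ bonds of this set to its nearest center, breaking ties by a fixed order. Shortest paths give disjoint trees of depth at most $2C_0m$. Each has at least $m/4$ marks, and together they contain all present atoms of the heavy cubes $7P$.

Split the trees into pieces with $\asymp m$ marks, and pin one atom in each piece. This uses $\lesssim h/m$ constraints. Applying (3) within each piece and summing over the marked atoms of the heavy cubes $7P$, we obtain
$$\sum|\theta_i|^2\lesssim m^2\mathcal E(F),\qquad\sum\|F_i\|_i^2\lesssim m^4\mathcal E(F).\tag{11}$$
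By (6), the same bounds hold for $\int|\Theta|^2$ and $\int|U|^2$ over the part of $J$ in the heavy cubes $5P$. Traces are taken from the solid side.

*Step 3: interiors of heavy cubes.* We combine Rozenblum's covering method [14] with Maz'ya's level-set argument [15]. About each point of a heavy cube $3P$, take the largest ball of radius at most $m$ in which $J$ has area at most $m$. The Besicovitch theorem selects a subcover of bounded overlap. Each selected ball has radius $m$ or contains area $m$, so there are $\lesssim h/m$ of them. On each such ball $B$, impose $\int_BU=\int_B\Theta=0$.

Every component $\phi$ of $U$ or $\Theta$ then satisfies
$$\int_B\phi^2\lesssim m^2\int_{B\setminus J}|\nabla\phi|^2+m^{1/2}\int_{B\cap J}\phi^2 .\tag{12}$$
To prove this, let $\mu$ be a median of $\phi$ on $B$. Changing sign if necessary, assume $\mu\ge0$. Let $g$ be either $(\phi-\mu)_+$ or $\phi_-$. Then $g\le|\phi|$, and $g$ vanishes on at least half of $B$ and on all non-solid cells.

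Split the perimeter of $\{g^2>t\}$ inside $B$ into a part $p(t)$ off $J$ and a part $p_J(t)\le m$ on $J$. The relative isoperimetric inequality gives $|\{g^2>t\}|^{2/3}\lesssim p+p_J$. Considering whichever term is larger, we find
$$|\{g^2>t\}|\lesssim m\,p(t)+m^{1/2}p_J(t).$$
The coarea formula now gives $\int g^2\lesssim m\int g|\nabla g|+m^{1/2}\int_Jg^2$. By Cauchy–Schwarz, $\int g^2$ is bounded by the right side of (12). Finally, $\mu|B|/2\le\int\phi_+=\int\phi_-$ gives $\mu^2|B|\lesssim\int\phi_-^2$. Since $|\phi|\le(\phi-\mu)_++\mu+\phi_-$, (12) follows.

Apply (12) first to $\Theta$ and then to $U$, using (6) and (11):
$$\sum_B\int_B|\Theta|^2\lesssim m^{5/2}\mathcal E(F),\qquad\sum_B\int_B|U|^2\lesssim m^{9/2}\mathcal E(F).$$
This controls the atoms in solid cells, and (11) controls those in damaged cells. So (10) holds for heavy cubes with $R_P=0$ and $E_P=\lambda_P^{-1}\sum_{i\in3P}\|F_i\|_i^2$.

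*Step 4: gluing.* Let $P'\sim P$. If $R_P$ or $R_{P'}$ is nonzero, the corresponding cube is light and its triple contains a present atom. Then all but $O(m^{3/2})$ cells of $P$ are solid. Since $P\subset3P\cap3P'$, (4) and (10) give
$$\sum_{{\rm host}\ i\in P}\|R_P-R_{P'}\|_i^2\lesssim\lambda_PE_P+\lambda_{P'}E_{P'} .$$
Let $\tilde F=\sum\chi_PR_P$. On the present atoms,
$$\|F-\tilde F\|^2\lesssim m^{9/2}\mathcal E(F)\lesssim\omega^{-2}\mathcal E(F).$$

For bonds starting in a cube $P$ within $6m$ of $D$, put $w_b=m^{-2}\max_{P'\sim P}\lambda_{P'}$. On all other bonds $\nabla_b\tilde F=0$, and we put $w_b=0$. By (5), $\sum|\nabla_b\tilde F|^2/w_b\lesssim\mathcal E(F)$. By (9),
$$\omega^3\sum_bw_b^{3/2}\lesssim\omega^3|D_m|+m^{-27/4}\sum_P\min(n_P,m)^{27/4}\lesssim\omega^3|D_m|+h/m .$$
Lemma 3 completes the proof of $(*)$. ∎

### B. Localization

Both modes visualized as localized in Ref. [4] lie inside the acoustic gap and sit near the void. This behavior is general.

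**Theorem 2.** For any mode of frequency $\omega$, there is a set of $\lesssim h^{3/2}$ atoms, within distance $C\sqrt h$ of the removed atoms, that carries all but $CL^2\omega^2$ of the weight. If $\omega\le c/L$, then
$$h^{-3/2}\lesssim I\lesssim h^3\omega^2 .$$

*Proof.* For a normalized mode, $\mathcal E(F)\lesssim\omega^2$. Apply Lemma 2 to a cube so large that $F$ vanishes on most of its non-exceptional cells. By (4) with $p=6$, $R$ can then be dropped from (7):
$$\sum_{i\ \text{not exceptional}}\|F_i\|_i^6\lesssim\omega^6 .$$
Since $F$ is supported on $\lesssim L^3$ atoms, Hölder's inequality bounds the non-exceptional weight by $CL^2\omega^2$.

Now apply the same argument to the host field of Lemma 4, with $V$ the set of all removed atoms. The host has no exceptional cells, so the weight beyond distance $C\sqrt h$ from $V$ is also at most $CL^2\omega^2$. The exceptional atoms within that distance, with their hydrogens, form the required set. For $\omega\le c/L$ this set carries half the weight, and Cauchy–Schwarz gives the lower bound on $I$.

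Every atom has a non-exceptional atom within distance $C\sqrt h$, and hence within $Ch$ bonds by Lemma 1(c). By (3), every weight is $\lesssim h^3\omega^2$. Since $I$ is at most the largest weight, the upper bound follows. ∎

### C. The softest void

The exponents above are attained by a void in which a compact cluster hangs from a thin rod. It is an elastic version of a room with a passage [8].

**Theorem 3.** For every large $k$ and anywhere in the host, there is a void with $\asymp k$ hydrogens inside a box of dimensions $Ck\times C\sqrt k\times C\sqrt k$. It admits a displacement supported in the box with
$$u\cdot\Phi u\lesssim k^{-9/2}\sum_sM_s|u_s|^2 .$$

*Proof.* Use coordinates $(X_1,X_2,X_3)$. Let $\Sigma$ be the ball of radius $\sqrt k$ about the origin, together with the segment $[0,k]$ of the $X_1$ axis. Fix a large constant $d$. Remove the atoms with $X_1\le k$ whose distance from $\Sigma$ lies between $d$ and $d+2$. Then remove any finite components that result.

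For large $d$, the atoms of the ball remain connected to infinity along the axis. Every cut bond ends in the removed sheath, which has volume $\lesssim k$. Some cut bond occurs within a bounded distance of each point on the middle third of the segment. Thus $h\asymp k$. No bond crosses the sheath, so the enclosed material is attached only near $X_1=k$.

Choose a smooth function $\varphi(X_1)$ equal to 1 for $X_1\le k/3$ and to 0 for $X_1\ge2k/3$, with $|\varphi^{(j)}|\lesssim k^{-j}$ for $j\le3$. Displace the enclosed atoms and their hydrogens by
$$u=(-X_2\varphi',\ \varphi,\ 0),$$
and leave all other atoms at rest. The ball translates rigidly, so $\sum M_s|u_s|^2\gtrsim k^{3/2}$. Along the rod, $|X_2|\lesssim1$, and both the strain and the second derivatives of $u$ are $O(k^{-2})$. Hence $\varepsilon_b\lesssim k^{-2}$ on $\lesssim k$ bonds and $\varepsilon_b=0$ elsewhere. By (1), $u\cdot\Phi u\lesssim k^{-3}$. ∎

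We call this void a *pendulum* of size $k$. For one pendulum in a sample with $Ck\le L\le ck^{9/4}$, Theorems 1–3 show that the lowest mode has
$$\omega\asymp h^{-9/4},\qquad I\asymp h^{-3/2}.$$
Pendulums in well-spaced boxes give trial displacements with disjoint supports, and the right side of (1) is additive on them. With $k\asymp\omega^{-4/9}$, they yield $\mathcal N(\omega)\gtrsim h\omega^{4/9}$ whenever the boxes fit in $\Lambda$. Thus the void term in (8) is optimal.

### D. Many voids and the specific heat

At a finite density of voids, small voids should affect only the Debye coefficient. We call the voids *separated* if the removed atoms are divided into sets $V$ whose neighborhoods $\Omega_V$ are disjoint and lie in $\Lambda$. The required spacing is proportional to $\sqrt{h_V}$, the diameter of a round void with the same hydrogen count.

**Theorem 4.** For separated voids,
$$\mathcal N(\omega)\lesssim L^3\omega^3+\omega^{4/9}\sum_{V:\ h_V\ge c\,\omega^{-4/9}}h_V .\tag{13}$$
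For an arbitrary arrangement,
$$\mathcal N(\omega)\lesssim L^3\omega^3+\sum_W\min\big(h_W^7\omega^3,\ h_W\omega^{3/7}\big).\tag{14}$$

*Proof of (13).* Fill every void by Lemma 4. The resulting host field has $\mathcal E(\tilde F)\lesssim\mathcal E(F)$, and Lemma 3 controls it with $\lesssim L^3\omega^3$ constraints. On the present atoms, $F-\tilde F=\sum_VF^V$. Here $F^V$ is supported in the $10\rho_V$-neighborhood $D$ of $V$, and $\sum_V\mathcal E(F^V)\lesssim\mathcal E(F)$.

Apply $(*)$ to $F^V$ in the connected network from which only $V$ has been removed. If $m\le\rho_V$, then $D_m\subset\Omega_V$. Otherwise $|D_m|\lesssim h_Vm^3$, because by Lemma 1(b) every atom of $V$ is within $C\sqrt{h_V}$ of a cut bond. In both cases the number of constraints satisfies
$$k_V\le C(\omega^3|\Omega_V|+h_V/m).$$
If $Ch_V/m\le1/2$, the integrality of $k_V$ gives $k_V\le2C\omega^3|\Omega_V|$. Summing, with $\sum|\Omega_V|\le L^3$, proves (13).

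*Proof of (14).* Now put $m=\lceil\omega^{-3/7}\rceil$. If $h_W\le4m$, let $R_W$ be the frame of one fixed atom of $G_W$. Otherwise, split a spanning tree of $G_W$ into pieces of $\asymp m$ atoms, pin one atom per piece, and put $R_W=0$. This costs $\lesssim h_W/m$ constraints. In both cases (3) gives
$$\sum_{i\in G_W}\|F_i-R_W\|_i^2\lesssim w_W\,\mathcal E(F;G_W),\qquad w_W=\min(h_W,m)^4 .$$
The networks $G_W$ have bounded overlap.

Define $\tilde F=R_W$ on $\hat W$ and $\tilde F=F$ on the solid cells. On the present atoms, $\|F-\tilde F\|^2\lesssim m^4\mathcal E(F)\lesssim\omega^{-2}\mathcal E(F)$. Give weight $w_W$ to the $\lesssim h_W$ bonds leaving $\hat W$, and weight 1 to the other bonds near $\Lambda$. Then $\sum|\nabla_b\tilde F|^2/w_b\lesssim\mathcal E(F)$. Lemma 3 requires
$$\lesssim L^3\omega^3+\omega^3\sum_Wh_W\min(h_W,m)^6$$
constraints. Since $\omega^3\asymp m^{-7}$, this expression also covers the pins and is comparable to the right side of (14). ∎

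We say that a family of samples has *tail exponent* $\alpha>1$ if, for every $k\ge1$, each sample has at most $AL^3k^{-\alpha}$ voids of size at least $k$. Size means $h_V$ for separated voids and $h_W$ otherwise. Constants may now also depend on $A$, $\alpha$ and the fraction of atoms remaining.

**Theorem 5.** The following hold for all sufficiently small $T$.

(a) For separated voids, $c_V\lesssim T^3+T^{4\alpha/9}$, uniformly in $L$.

(b) For any arrangement and $\alpha\ne7$, $c_V\lesssim T^3+T^{3\alpha/7}$, uniformly in $L$.

(c) If a fixed positive fraction of the atoms remains, then $\liminf_{L\to\infty}c_V\gtrsim T^3$.

(d) For each $\alpha>2$ there is a separated family with tail exponent $\alpha$ and $\liminf_{L\to\infty}c_V\gtrsim T^{4\alpha/9}$.

*Proof.* Summing (13) and (14) over dyadic ranges of size gives, respectively,
$$\mathcal N/L^3\lesssim\omega^3+\omega^{4\alpha/9},\qquad \mathcal N/L^3\lesssim\omega^3+\omega^{3\alpha/7}.$$
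Since $f$ decreases and decays exponentially, $c_V=L^{-3}\int_0^\infty\mathcal N(Tx)|f'(x)|\,dx$. This proves (a) and (b). For the lower bounds we use $c_V\ge f(1)\mathcal N(T)/L^3$.

For (c), tile $\Lambda$ with cubes $q$ of side $\ell=C/T$. For large $L$, we can select $\gtrsim(L/\ell)^3$ tiles that each contain $\gtrsim\ell^3$ present atoms and whose enlargements $5q$ are disjoint and inside $\Lambda$. Take a displacement equal to a unit vector on $q$ and falling linearly to zero at the boundary of $3q$. Its energy is $\lesssim\ell$ and its squared norm is $\gtrsim\ell^3$. Hence $\mathcal N(T)\gtrsim L^3T^3$.

For (d), a pendulum of size $k$ and its neighborhood $\Omega_V$ fit in a box of volume $\asymp k^2$. For each large dyadic $k$, reserve a slab of $\Lambda$ of thickness $\delta Lk^{2-\alpha}$. These slabs fit for small $\delta$ because $\alpha>2$. Fill each slab with as many boxes of its size as fit.

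The number of pendulums of size $k$ is always $\lesssim L^3k^{-\alpha}$, and is of that order as $L\to\infty$. Taking $k\asymp T^{-4/9}$ in Theorem 3 gives $\mathcal N(T)\gtrsim L^3T^{4\alpha/9}$. ∎

For separated voids, the Debye order $c_V\asymp T^3$ is therefore guaranteed exactly when $\alpha\ge27/4$. A linear term is excluded when $\alpha>9/4$, while at $\alpha=9/4$ the construction in (d) has $c_V\asymp T$.

## IV. Conclusions

The hydrogen count of a void sets a sharp limit on its vibrations. The void can lower a frequency to order $h^{-9/4}$ and no further, and any mode that it pushes well below the acoustic gap is localized near it. Size alone does not fix the frequency, as Ref. [5] observed, but it does fix the lowest attainable one.

Theorem 5 also answers the thermodynamic part of the proposal in Ref. [4], within the model (1). Harmonic void modes can reproduce the linear specific heat usually attributed to tunneling. For separated voids this requires a size tail at least as heavy as $k^{-9/4}$. If the wall sizes are bounded, exponentially distributed or log-normally distributed, the specific heat is $O(T^3)$ in every arrangement. A linear term persisting to $T\to0$ in such a material must come from effects outside (1), such as tunneling or marginal stability.

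The results have three limitations. We have not evaluated the constants, so we do not predict individual frequencies such as those in Ref. [4]. The pendulums establish optimality, and we do not claim that they occur in grown films. Finally, without separation the threshold for a linear term is located only between $9/4$ and $7/3$, and that for the Debye law between $27/4$ and $7$. Whether separation can be dropped from (13) remains open.
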